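\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\Rhat}{\widehat{\mathbb R}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Three exceptional values outside algebraic curves]
{Three exceptional values and forced symmetry outside algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
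We determine when Borel's theorem on exceptional values survives the removal of a real algebraic curve from the plane. Suppose that a meromorphic function grows faster than a rate fixed by the narrowest gap of the curve, and that it has three Borel exceptional values outside the curve. Then, up to a M\"obius transformation, it equals $G\circ P$, where $G$ is a real meromorphic function and $P$ is a polynomial. The rate is sharp for every algebraic curve. In particular, Edrei's 1955 theorem on radially distributed values holds without its deficiency hypothesis unless the function is symmetric about one of the rays. For parallel lines it fails even for entire functions. We also characterize the curves that carry three values of a function of infinite order, and those that allow arbitrarily fast growth.
\end{abstract}

\maketitle

\section{Introduction}

Borel's theorem says that, for a meromorphic function of order $\rho\in(0,\infty]$, the $a$-points have exponent of convergence $\rho$ for all but at most two values $a$. A classical line of work asks what remains true when the points on a given curve are ignored. Edrei \cite{Edrei} considered functions whose zeros, $1$-points and poles lie on finitely many rays from the origin. He proved that the order is at most $\pi/\omega$, where $\omega$ is the least angle between the rays, provided that one of the three values has positive deficiency. The later extensions by Edrei and Fuchs \cite{EF} and by Ostrovskii also assume a deficient value; see \cite[Chapter~VI]{GO}.

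Some such assumption is needed. He and Zhang \cite{HZ} and Tang et al.\ \cite{Tang} recently answered Nevanlinna's half-plane question, recorded in \cite{EKS}. They constructed meromorphic functions that take $0,1,\infty$ only on $\R$ and are not of bounded type in a half-plane. These functions have infinite order. They are built by Schwarz reflection, so they are symmetric about the line. This raises the question whether symmetry is only a convenient device or the sole cause of the phenomenon.

\begin{problem}\label{prob}
Let $F$ be meromorphic on $\C$, and suppose that three values are omitted, or taken rarely, outside a given curve. How fast can $F$ grow when no deficiency is assumed, and which functions escape the bound?
\end{problem}

We solve this problem for all real algebraic curves. More generally, a \emph{curve} will mean an unbounded closed semialgebraic set $\Gamma\subset\C=\R^2$ of dimension one. Thus finite unions of rays and lines are curves. Outside a large disc $|z|\le r_0$, a curve consists of finitely many disjoint analytic arcs, its \emph{ends}, and each end meets every circle $|z|=r>r_0$ once. Let $\theta(r)\in(0,2\pi]$ be the angular length of the shortest component of $\{|z|=r\}\setminus\Gamma$. Then $\theta(r)\sim\omega r^{-\nu}$ for some $\omega>0$ and $\nu\ge0$. Here $\nu>0$ exactly when two ends have the same limiting direction. Put $L(r)=0$ for $r\le r_0$, and otherwise
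\begin{equation}\label{eq:L}
 L(r)=\pi\int_{r_0}^r\frac{dt}{t\,\theta(t)}\sim
 \begin{cases}
 \dfrac{\pi}{\omega}\log r,&\nu=0,\\[2mm]
 \dfrac{\pi}{\omega\nu}\,r^{\nu},&\nu>0.
 \end{cases}
\end{equation}

We measure growth on this scale. For a meromorphic function $F$ on $\C$, set
\[
 \varrho_\Gamma(F)=\limsup_{r\to\infty}\frac{\log^+T(r,F)}{L(r)}.
\]
The \emph{$\Gamma$-exponent} of a divisor with counting function $n(r)$ is $\limsup\log^+n(r)/L(r)$. A value $a\in\Chat$ is \emph{exceptional outside $\Gamma$} if the $a$-points in $\C\setminus\Gamma$, counted with multiplicity, have $\Gamma$-exponent less than $\varrho_\Gamma(F)$. We write $\Rhat=\R\cup\{\infty\}$ and call $G$ \emph{real} if $G(\overline z)=\overline{G(z)}$. Finally, $\Gamma$ \emph{carries} a transcendental function if it contains all but finitely many of its zeros, $1$-points and poles.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a curve.
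\begin{enumerate}
\item[(a)] Let $F$ be meromorphic on $\C$ with $1<\varrho_\Gamma(F)\le\infty$, and suppose that $0,1,\infty$ are exceptional outside $\Gamma$. Then there are a nonconstant polynomial $P$, a real meromorphic function $G$ and a number $R$ such that
\begin{equation}\label{eq:form}
 F=G\circ P,\qquad P^{-1}\bigl([R,\infty)\bigr)\subset\Gamma,
\end{equation}
and $G$ takes each of $0,1,\infty$ infinitely often on $[R,\infty)$. Every other value that is exceptional outside $\Gamma$ is real.
\item[(b)] If $\Gamma$ has at least two ends, then it carries an entire function $F$ that is not of the form described in \textup{(a)} and satisfies $\log T(r,F)\sim L(r)$.
\item[(c)] If $\Gamma$ contains $P^{-1}([R,\infty))$ for a nonconstant polynomial $P$, then it carries meromorphic functions whose characteristic eventually exceeds any prescribed increasing function.
\end{enumerate}
\end{theorem}

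A M\"obius transformation takes any three values to $0,1,\infty$. So (a) is Borel's theorem for the complement of $\Gamma$, with a single kind of exception, and (b) shows that the threshold $1$ cannot be lowered. For rays we obtain the following.

\begin{corollary}\label{cor:rays}
Consider finitely many rays from the origin, with least angle $\omega$ between consecutive ones. Let $F$ be meromorphic of order $\rho$, where $\pi/\omega<\rho\le\infty$, and suppose that $F$ maps none of the rays into a circle on $\Chat$. Then, for all but at most two values $a$, the $a$-points off the rays have exponent of convergence $\rho$.
\end{corollary}

The three parts of the theorem also classify the curves.

\begin{corollary}\label{cor:classes}
A curve $\Gamma$ with at least two ends belongs to exactly one of the following classes.
\begin{enumerate}
\item It contains a set $P^{-1}([R,\infty))$ with $P$ a nonconstant polynomial. Then it carries functions of arbitrarily fast growth.
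\item It contains no such set, and $\nu>0$. Then every function that it carries satisfies $\log T(r,F)\le(\pi/(\omega\nu)+o(1))r^\nu$, with equality for some entire function.
\item It contains no such set, and $\nu=0$. Then the largest order of a function that it carries is $\pi/\omega$.
\end{enumerate}
\end{corollary}

All three classes occur among conics. A rectangular hyperbola is in the first, a parabola is in the second, and every other hyperbola is in the third. For two parallel lines at distance $h$, part (b) gives an entire function with $\log T(r,F)\sim\pi r/h$ that has all but finitely many of its zeros and $1$-points on the two lines.

An unbounded real algebraic curve has an even number of ends, so (b) applies to it. We do not prove sharpness for semialgebraic curves with a single end.

Several steps of the proof come from earlier work. The comparison of a function with its mirror image, which shares three values with it, is taken from Bergweiler and Eremenko \cite{BE09}. Estimating proximity functions separately away from the curve and on short arcs near it is the method of Edrei, Fuchs and Ostrovskii. The polynomial $P$ is produced as in the usual proof of L\"uroth's theorem. Part (c) is a direct application of the construction in \cite{Tang}. What we add is a local form of the comparison with the sharp exponent, a finiteness theorem for the algebraic symmetries of $F$, and a nonlinear $\dbar$-problem that puts two point divisors exactly on a prescribed curve.

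\subsection{Related work}

Bergweiler and Eremenko \cite{BE09} treated the case in which three values are taken only on $\R$: the function either maps $\R$ into a circle or is an explicit quotient of exponential sums. In \cite{BE20} they showed that the zeros, $1$-points and poles of a transcendental function can lie on three distinct rays only if the rays are equally spaced. Entire functions with two values on systems of rays are studied in \cite{BEH}. Eremenko \cite{Eremenko} parametrized the real functions whose singular values lie in $\{0,1,\infty\}$ and whose preimages of these values are real. We do not classify the real factors $G$ in \eqref{eq:form}.

\subsection{Declaration of AI usage}

This paper was written by an AI system. The proofs have not been formally verified.

\subsection{Paper organization}

Section~2 gives coordinates along an end and a solution operator for a boundary value problem. Section~3 proves that $F$ is real on any end that contains too many of its zeros, $1$-points and poles. Section~4 deduces the factorization and proves part (a). Part (b) is proved in Section~5, and part (c) and the corollaries in Section~6. The letters $c,C$ denote positive constants that may change from line to line.

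\section{Ends of curves and a boundary value problem}

We use two standard facts about semialgebraic sets \cite[Chapter~2]{BCR}. A semialgebraic subset of an end is either bounded or contains a \emph{tail}, that is, the part of the end outside some disc. A semialgebraic function of a large real variable is algebraic, and so it has a convergent Puiseux expansion.

In particular, an end $\gamma$ has a parametrization
\[
 p(t)=te^{i\vartheta(t)},\qquad t>r_0,
\]
where $\vartheta$ is a convergent real power series in $t^{-1/N}$ for some $N$. For large $r$, the shortest gap $\theta(r)$ lies between a fixed pair of consecutive ends. By \eqref{eq:L},
\[
 L\bigl((1+o(1))r\bigr)\sim L(r),\qquad L(r)\ge\tfrac12\log r-C.
\]

The function $p$ extends holomorphically to $t=e^{u+iv}$ for large $u$, on the Riemann surface of the logarithm. Since $t\vartheta'(t)\to0$, as $u\to\infty$ we have, uniformly for $|v|\le2\pi$,
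\begin{equation}\label{eq:chart}
 \log|p(t)|=u+o(|v|),\qquad
 \arg p(t)-\vartheta(|p(t)|)=v(1+o(1)).
\end{equation}
In this region $p$ is locally conformal and at most three-to-one. It follows from \eqref{eq:chart} that, for each $\varepsilon>0$ and all large $u$,
\begin{equation}\label{eq:off}
 p(e^{u+iv})\notin\Gamma
 \quad\text{if}\quad 0<|v|\le(1-\varepsilon)\theta(e^u).
\end{equation}

The next lemma is needed only in Section~5. Its operator is the classical one for the Schwarz problem \cite{Vekua}. Let $X$ be the space of measurable functions $\varphi$ on the unit disc $\D$ with
\[
 \|\varphi\|=\bigl\|\varphi(w)/(1-|w|)\bigr\|_{L^4(\D)}<\infty.
\]

\begin{lemma}\label{lem:S}
There is a bounded real-linear operator $S:X\to W^{1,4}(\D)$ such that $\dbar S\varphi=\varphi$ in $\D$ and $\re S\varphi=0$ on $\partial\D$. The boundary values of $S\varphi$ have $C^{1,1/2}$ norm at most $C\|\varphi\|$, and
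\begin{equation}\label{eq:lip}
 |S\varphi(w)-S\varphi(w')|\le C\|\varphi\|\,|w-w'|
 \qquad(|w|\le1=|w'|).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
 I(w)=\frac1\pi\iint_\D\frac{\varphi(\zeta)}{w-\zeta}\,dA(\zeta),
 \qquad S\varphi(w)=I(w)-\overline{I(1/\overline w)}.
\]
Then $\dbar I=\varphi$, and the Calder\'on--Zygmund inequality gives $\|I\|_{W^{1,4}(\D)}\le C\|\varphi\|$. For $|w|\ge1$ we have $1-|\zeta|\le|w-\zeta|$. H\"older's inequality therefore gives $|I''(w)|\le C\|\varphi\|(|w|-1)^{-1/2}$ for $|w|>1$. Hence $I$ is of class $C^{1,1/2}$ on $|w|\ge1$. The second term of $S\varphi$ is thus holomorphic in $\D$ and of class $C^{1,1/2}$ on $\overline\D$. Finally, for $|w'|=1$,
\[
 \frac{|I(w)-I(w')|}{|w-w'|}
 \le\frac1\pi\iint_\D\frac{|\varphi(\zeta)|}{1-|\zeta|}\,
 \frac{dA(\zeta)}{|w-\zeta|}\le C\|\varphi\|.\qedhere
\]
\end{proof}

\section{A local dichotomy}

\begin{proposition}\label{prop:disc}
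Let $\lambda>1$, and let $f$ be nonconstant and meromorphic in $\D$. Suppose that the number of nonreal zeros, $1$-points and poles $w$ with $|1-w|\ge d$ is $O(d^{-2\lambda})$ as $d\to0$. Suppose also that either $f((-1,1))\not\subset\Rhat$, or the same bound holds for the real preimages of one of the three values. Then, for every $\varepsilon>0$,
\[
 T(r,f)=O\bigl((1-r)^{1-2\lambda-\varepsilon}\bigr)\qquad(r\to1).
\]
\end{proposition}

\begin{proof}
Write $T(r)=T(r,f)$ and
\[
 u=\log^+|f|+\log^+\frac1{|f|}+\log^+\frac1{|f-1|}.
\]
We first show that
\begin{equation}\label{eq:basic}
 T(r)\le\frac1{2\pi}\int_0^{2\pi}u(re^{it})\,dt
 +O\bigl((1-r)^{1-2\lambda}\bigr).
\end{equation}
Under the second alternative this is the first main theorem. Under the first, write $f=f_1/f_0$ with holomorphic $f_0,f_1$ having no common zeros, and put $\widetilde f_j(w)=\overline{f_j(\overline w)}$. The function
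\[
 f_1\widetilde f_0-\widetilde f_1f_0
 =(f_1-f_0)\widetilde f_0-(\widetilde f_1-\widetilde f_0)f_0
\]
is not identically zero. It vanishes at every real zero of $f_0$, $f_1$ or $f_1-f_0$, to at least the same order. By Jensen's formula, the integrated counting function of these real points is at most $2T(r)+O(1)$. The nonreal points contribute $O((1-r)^{1-2\lambda})$. Adding the first main theorems for the three values gives \eqref{eq:basic}.

Next we estimate $u$ away from the real axis. The upper half-disc is mapped conformally onto $\D$ by
\[
 W=\frac{Z-i}{Z+i},\qquad Z=\Bigl(\frac{1+w}{1-w}\Bigr)^2.
\]
A direct calculation gives
\[
 1-|W|\asymp(1-|w|)\im w\le|1-w|^2,\qquad
 |W'(w)|\asymp|1-w^2|\ge\im w.
\]
So $f$, as a function of $W$, takes the three values $O((1-\rho)^{-\lambda})$ times in $|W|\le\rho$. By the second main theorem in the disc \cite[Chapter~2]{Hayman}, its characteristic is $O((1-\rho)^{1-\lambda})$. The exceptional set in that theorem has finite measure with respect to $d\rho/(1-\rho)$, so monotonicity removes it. The means of $u$ on $|W|=\rho$ obey the same bound. Changing variables, we find that the integral of $u$ over
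\[
 \{d/2\le1-|w|\le d,\ \ y\le\im w\le2y\}
\]
is at most $C(dy)^{2-\lambda}y^{-2}$. The lower half-disc is treated in the same way. Summing over dyadic multiples of $y$ gives
\begin{equation}\label{eq:away}
 \iint_{d/2\le1-|w|\le d,\ |\im w|\ge y}u\,dA\le Cd^{2-\lambda}y^{-\lambda}.
\end{equation}

Now let $1/2\le1-d\le r<r+h\le1-d/2$, and let $g$ be one of $f$, $1/f$, $1/(f-1)$. For $|w|\le r+h/2$, the Poisson--Jensen formula in the disc of radius $r+3h/4$ gives
\[
 \log^+|g(w)|\le\frac Ch\bigl(T(r+h)+1\bigr)+\sum_b\log\frac2{|w-b|}.
\]
The sum is over the poles of $g$ in that disc, and there are at most $Ch^{-1}(T(r+h)+1)$ of them. Hence, for $r\le\rho\le r+h/2$, the integral of $u$ over the arcs $\{|w|=\rho,\ |\im w|<y\}$ is at most $Ch^{-1}y\log(e/y)(T(r+h)+1)$. We average \eqref{eq:basic} over these radii $\rho$ and use \eqref{eq:away} to obtain
\[
 T(r)\le Cd^{1-2\lambda}+\frac Ch\,d^{2-\lambda}y^{-\lambda}
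 +\frac Ch\,y\log\frac ey\,\bigl(T(r+h)+1\bigr).
\]

Apply this with $r=r_j=1-\frac d2(1+2^{-j})$, $h=r_{j+1}-r_j=2^{-j-2}d$ and $y=h^{1+\varepsilon/\lambda}$. Put $M=1+\lambda+\varepsilon$. For small $d$ and all $j\ge0$,
\[
 T(r_j)\le C2^{jM}d^{1-2\lambda-\varepsilon}+2^{-M-1}T(r_{j+1}).
\]
The numbers $T(r_j)$ are bounded by $T(1-d/2)$. Iteration therefore yields $T(1-d)\le2Cd^{1-2\lambda-\varepsilon}$.
\end{proof}

We now transfer this to an end. We say that $F$ is \emph{real on} $\gamma$ if $F(\gamma)\subset\Rhat$.

\begin{lemma}\label{lem:end}
Let $1\le\lambda<\infty$. Let $F$ be a nonconstant meromorphic function on $\C$ whose zeros, $1$-points and poles off $\Gamma$ have $\Gamma$-exponent at most $\lambda$, and let $\gamma$ be an end. Suppose that either $F$ is not real on $\gamma$, or the preimages on $\gamma$ of one of the three values have $\Gamma$-exponent at most $\lambda$. Then, for every $b\in\Chat$, the $b$-points on $\gamma$ have $\Gamma$-exponent at most $\lambda$.
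\end{lemma}

\begin{proof}
Fix $\lambda'>\lambda$ and a small $\varepsilon>0$, and put $\eta=2(1-2\varepsilon)\omega/\pi$. On the half-strip $\Sigma=\{\re\zeta>0,\ |\im\zeta|<\pi/2\}$ define
\[
 t(\zeta)=t_0e^{\eta\zeta}\quad\text{if }\nu=0,\qquad
 t(\zeta)=(t_0^\nu+\eta\nu\zeta)^{1/\nu}\quad\text{if }\nu>0.
\]
For large $t_0$, \eqref{eq:off} shows that $z(\zeta)=p(t(\zeta))$ lies on $\Gamma$ only when $\zeta$ is real. By \eqref{eq:L} and \eqref{eq:chart},
\[
 L(|z(\zeta)|)\sim2(1-2\varepsilon)\re\zeta\qquad(\re\zeta\to\infty).
\]
The map $w=(\sinh\zeta-1)/(\sinh\zeta+1)$ takes $\Sigma$ onto $\D$ and the positive axis onto $(-1,1)$, and $|1-w|\asymp e^{-\re\zeta}$. Thus $f(w)=F(z(\zeta))$ satisfies the hypotheses of Proposition~\ref{prop:disc} with $\lambda'$ in place of $\lambda$. It follows that $f$ has $O((1-r)^{-2\lambda'-\varepsilon})$ $b$-points in $|w|\le r$. So the $b$-points on $\gamma$ have $\Gamma$-exponent at most $(2\lambda'+\varepsilon)/(2-4\varepsilon)$. Let $\varepsilon\to0$ and $\lambda'\to\lambda$.
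\end{proof}

\section{Algebraic symmetries and the polynomial factor}

Let $F$ satisfy the hypotheses of Theorem~\ref{thm:main}(a), and let $Z$ be the divisor of all its zeros, $1$-points and poles. Choose $\lambda$ with $1\le\lambda<\varrho_\Gamma(F)$ such that $Z\setminus\Gamma$ has $\Gamma$-exponent at most $\lambda$.

The second main theorem holds at some point of $[r,r+1]$ for every large $r$. Hence $Z$ has $\Gamma$-exponent at least $\varrho_\Gamma(F)$. We may therefore fix an end $\gamma$ such that
\begin{equation}\label{eq:heavy}
 Z\cap\gamma\ \text{has $\Gamma$-exponent greater than }\lambda.
\end{equation}
By Lemma~\ref{lem:end}, $F$ is real on $\gamma$ and takes each of $0,1,\infty$ infinitely often there.

A \emph{symmetry} is a branch $\tau$ of a nonconstant algebraic function, holomorphic near a tail of $\gamma$, such that $F\circ\tau=F$. Two symmetries are identified if they agree on a tail.

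\begin{lemma}\label{lem:sym}
Every symmetry $\tau$ satisfies $|\tau(z)|\sim|z|$ along $\gamma$, and maps a tail of $\gamma$ homeomorphically onto a tail of an end of $\Gamma$.
\end{lemma}

\begin{proof}
The map $\tau$ is finite-to-one and sends infinitely many points of $\gamma$ into the discrete set $Z$. So its limit along $\gamma$ is $\infty$, and its Puiseux expansion in $z^{-1/N}$ begins with $\kappa z^\mu$, where $\kappa\ne0$ and $\mu>0$. The identity $F\circ\tau=F$ persists on the $N$-sheeted cover of a punctured neighborhood of $\infty$.

Let $n(r)$ be the counting function of $Z$. If $\mu<1$, then $n(r)\le Cn(r^{\mu'})+C$ for some $\mu'<1$. If $\mu=1$ and $|\kappa|<1$, then $\tau$ lifts to an injective map of the cover, so $n(r)\le n(\kappa'r)+C$ for some $\kappa'<1$. Either inequality gives $\log n(r)=o(\log r)$, contrary to \eqref{eq:heavy}. The same reasoning applies to $\tau^{-1}$. Thus $\mu=1$ and $|\kappa|=1$.

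If the semialgebraic set $\{z\in\gamma:\tau(z)\in\Gamma\}$ were bounded, $\tau$ would send all but finitely many points of $Z\cap\gamma$ into $Z\setminus\Gamma$. Since $|\tau(z)|\sim|z|$, this contradicts \eqref{eq:heavy}. Hence the set contains a tail. On a smaller tail $|\tau|$ is strictly increasing, which proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:finite}
The number of symmetries is at most the number of ends of $\Gamma$.
\end{proposition}

\begin{proof}
If $\tau_1$ and $\tau_2$ send $\gamma$ to the same end, then $\tau=\tau_2^{-1}\circ\tau_1$ is a symmetry that preserves $\gamma$. Suppose that it is not the identity. Write $\tau\circ p=p\circ\widehat\tau$ and $f=F\circ p$. After replacing $\tau$ by its inverse if necessary, we have
\[
 \widehat\tau(t)=t+bt^{1-k}+\cdots,\qquad b>0,\quad k>0.
\]
The identity $f\circ\widehat\tau=f$ holds for all large $|t|$ on the surface of the logarithm. In the coordinate $s=t^k$, the map $\widehat\tau$ becomes $s\mapsto s+kb+o(1)$.

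The intervals between consecutive points of a real orbit all contain the same finite number of points of $p^{-1}(Z)$. So the counting function of $Z\cap\gamma$ is $O(r^k)$. By \eqref{eq:L} and \eqref{eq:heavy}, this forces $\nu=0$ and $k\omega/\pi>\lambda\ge1$.

Consider $\Pi=\{\re s<-R,\ \pi/2<\arg s<3\pi/2\}$ with $R$ large. Every backward orbit starting in $\Pi$ stays there and satisfies $s_j\sim-kbj$. Equivalently,
\begin{equation}\label{eq:orbit}
 t_j\sim(kbj)^{1/k}e^{i\pi/k}.
\end{equation}
Since $0<\pi/k<\omega$, \eqref{eq:off} shows that $p(t_j)\notin\Gamma$ for large $j$. If $f$ took one of the values $0,1,\infty$ in $\Pi$, the orbit of that point would give $Z\setminus\Gamma$ a $\Gamma$-exponent of at least $k\omega/\pi>\lambda$. Therefore $f$ omits the three values in $\Pi$.

By Montel's theorem, the functions $x\mapsto f(t_jx)$ are equicontinuous near $x=1$. For any second orbit $(t_j')$ in $\Pi$, \eqref{eq:orbit} gives $t_j'/t_j\to1$. As $f$ is constant on orbits, $f(t_0)=f(t_0')$. So $F$ is constant, a contradiction.
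\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $\tau_1=\mathrm{id},\tau_2,\dots,\tau_m$ be all the symmetries. The identity $F\circ\tau_j=F$ survives analytic continuation, so this list is closed under algebraic conjugation over $\C(z)$. No continuation of a $\tau_j$ tends to $\infty$ at a finite point. If one did, its values would cover a punctured neighborhood of $\infty$, and $F$ would have a limit at $\infty$. Hence
\[
 P=\tau_1\tau_2\cdots\tau_m
\]
is a polynomial. By Lemma~\ref{lem:sym}, it has degree $m$.

Fix $j$, and continue the $m$ branches to the end $\tau_j(\gamma)$. Their compositions with $\tau_j$ are $m$ distinct symmetries, so they are all of them. Taking the product gives $P\circ\tau_j=P$. Thus, for $z$ near a tail of $\gamma$, the fibre of $P$ through $z$ is $\{\tau_1(z),\dots,\tau_m(z)\}$. The $m$ branches of $F\circ P^{-1}$ therefore coincide, and $F=G\circ P$ with $G$ meromorphic on $\C$.

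We claim that the identity is the only nonconstant algebraic function element $\upsilon$ with $G\circ\upsilon=G$. Continue $\upsilon$ to a tail of $P(\gamma)$. Any branch of $P^{-1}\circ\upsilon\circ P$ along $\gamma$ is then some $\tau_j$. Hence $\upsilon\circ P=P\circ\tau_j=P$, as claimed. The same statement follows for $\widetilde G(w)=\overline{G(\overline w)}$.

A tail of $P(\gamma)$ is an algebraic arc. So there is an algebraic branch $Q$ with $Q(w)=\overline w$ on it. Since $G$ is real on this arc, $G=\widetilde G\circ Q$. Any other branch $Q_1$ of the same algebraic function satisfies the same identity. Hence $Q_1\circ Q^{-1}$ leaves $\widetilde G$ invariant, and $Q_1=Q$. Thus $Q$ is rational.

The antiholomorphic map $w\mapsto\overline{Q(w)}$ fixes an unbounded arc pointwise. It is therefore an involution of $\Chat$, and it is the reflection in a line. After composing $P$ with an affine map, we may assume that a tail of $P(\gamma)$ is $[R,\infty)$. Then $G$ is real and takes each of $0,1,\infty$ infinitely often on $[R,\infty)$. For large $R$, the set $P^{-1}([R,\infty))$ is the union of tails of the arcs $\tau_j(\gamma)$, so it lies in $\Gamma$.

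Finally, suppose that some $b\notin\Rhat$ is also exceptional outside $\Gamma$. Increase $\lambda<\varrho_\Gamma(F)$ so that the $b$-points off $\Gamma$ have $\Gamma$-exponent at most $\lambda$. An end on which $F$ is real has no $b$-points. On any other end their $\Gamma$-exponent is at most $\lambda$, by Lemma~\ref{lem:end}. Now apply that lemma to the triple $0,1,b$, after a M\"obius transformation. Its second alternative holds on $\gamma$, and its conclusion contradicts \eqref{eq:heavy}.
\end{proof}

\section{Entire functions with two values on a prescribed curve}

We now prove Theorem~\ref{thm:main}(b), working with the values $\pm1$. The function will be large in the narrowest gap and bounded outside it. On the boundary of the gap it will have the form $\alpha+h$, where $\alpha$ is purely imaginary and $|h|^2=1+|\alpha|^2$. Every circle with such a center and radius passes through both $1$ and $-1$.

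Take two consecutive ends that bound the shortest gap. Join their tails by a compact arc to form a smooth simple curve $J$. Let $D$ be the component of $\C\setminus J$ containing the gap, and let $E$ be the other component.

Choose a smooth regular parametrization $p:\R\to J$ which, for $|t|\ge t_1-1$, parametrizes the two ends by their modulus $|t|$. Extend it to $t+is$ as follows. Use the holomorphic extension for $|t|\ge t_1$, the polynomial $\sum_{j\le4}p^{(j)}(t)(is)^j/j!$ for $|t|\le t_1-1$, and a cutoff in $t$ in between. Then $\dbar p=O(s^4)$.

Let $\ell$ be a small positive smooth function that equals a small multiple of $|t|\theta(|t|)$ for large $|t|$. By \eqref{eq:chart}, $\ell$ can be chosen so that $p$ is a diffeomorphism on $|s|<2\ell(t)$. We use $(t,s)$ as coordinates on its image, and put
\[
 U=\{|s|<\ell(t)\},\qquad U_0=\{|s|<\ell(t)/2\},\qquad
 U_1=U\cap\{|t|\le t_1\},\qquad d=|s|.
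\]
Let $\chi=\chi_0(s/\ell(t))$, where $\chi_0:\R\to[0,1]$ is smooth, even, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$.

Let $\sigma$ be the involution $(t,s)\mapsto(t,-s)$ of $U$. In this section $u^*=\overline{u\circ\sigma}$. The chain rule reads
\begin{equation}\label{eq:chain}
 \dbar(u^*)=a\,(\dbar u)^*+b\,(\partial u)^*,
 \qquad a=\dbar\sigma,\quad b=\overline{\partial\sigma}.
\end{equation}
The function $a$ is bounded. Outside $U_1$ we have $b=0$ and $aa^*=1$. On $U_1$ we have $b=O(d^4)$, and differentiating $\sigma\circ\sigma=\mathrm{id}$ gives $aa^*=1+O(d^8)$.

Let $g$ map $D$ conformally onto the right half-plane, with $g(\infty)=\infty$. Let $\Phi_D$ and $\Phi_E$ be conformal maps of $D$ and $E$ onto $\D$. All three maps extend smoothly to $J$ with nonzero derivative \cite[Chapter~3]{Pommerenke}. In particular, $\re g\ge cd$ on $D\cap U_1$.

\begin{lemma}\label{lem:geometry}
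We have $\re g(z)\ge ce^{cL(|z|)}$ on $D\setminus U_0$. For $\Omega\in\{D,E\}$ and $z\in\Omega\cap(U\setminus U_0)$, each of $|\nabla\chi|$, $1/(1-|\Phi_\Omega|)$ and $1/|\Phi_\Omega'|$ is at most $Ce^{CL(|z|)}$.
\end{lemma}

\begin{proof}
By Koebe's theorem, the hyperbolic density of $D$ or $E$ is comparable to $1/\dist(z,J)$. In $D$ it is at least $c/(|z|\theta(|z|))$ for large $|z|$, and it is comparable to this along the middle curve of the gap. So the middle curve, parametrized by $L(|z|)$, is a quasi-geodesic ray. It stays within bounded hyperbolic distance of the geodesic $g^{-1}([1,\infty))$; see \cite[Chapter~III.H]{BH}. Every point of $D\setminus U_0$ is within bounded hyperbolic distance of the middle curve. This proves the first assertion.

A point $z\in\Omega\cap(U\setminus U_0)$ can be reached from a fixed compact subset of $\Omega$ along a curve $s/\ell(t)=\mathrm{const}$ of hyperbolic length at most $C(1+L(|z|))$. This bounds $1/(1-|\Phi_\Omega|)$, and Koebe's theorem then bounds $1/|\Phi_\Omega'|$. Finally, $|\nabla\chi|\le C/\ell(t)$, and every power of $|z|$ is $O(e^{CL(|z|)})$.
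\end{proof}

Transfer Lemma~\ref{lem:S} to $\Omega\in\{D,E\}$. This gives operators $S_\Omega$, with $\dbar S_\Omega\varphi=\varphi$ in $\Omega$ and $\re S_\Omega\varphi=0$ on $J$. They act on the spaces $X_\Omega$ with norm
\[
 \|\varphi\|^4=\iint_\Omega
 \frac{|\varphi|^4\,dA}{|\Phi_\Omega'|^2(1-|\Phi_\Omega|)^4}.
\]
On $U_1$ the weight is comparable to $d^{-4}$.

Let $B$ be a small closed ball about $0$ in $X_E\times X_D$. For $(\varphi,\psi)\in B$ define
\[
 \alpha=S_E\varphi\ \text{ on }E,\qquad
 \beta=S_D\psi+\beta_0\ \text{ on }D.
\]
Here $\beta_0$ is holomorphic in $D$ and real at $\Phi_D^{-1}(0)$, and $\re\beta_0$ is the bounded harmonic function with boundary values $\frac12\log(1+|\alpha|^2)$. These boundary values are locally of class $C^{1,1/2}$. By Privalov's theorem, $\beta_0$ is of class $C^1$ up to $J$, with bounds on bounded sets that are uniform over $B$. We fix $B$ so small that $|\alpha|\le1/4$ and $|\re\beta|\le1$. On $J$ we then have
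\begin{equation}\label{eq:bc}
 \re\alpha=0,\qquad e^{\re\beta}=|\alpha+1|=|\alpha-1|.
\end{equation}

Let $A$ be a large parameter. Put $k=\chi e^{-Ag-\beta}$ on $D$ and $q=k^*$ on $E$, both extended by zero outside $U$. Define
\begin{equation}\label{eq:F}
 F=\begin{cases}
 e^{Ag+\beta}-\chi\alpha^*&\text{on }D,\\
 \alpha+(1-\alpha^2)q&\text{on }E.
 \end{cases}
\end{equation}
By \eqref{eq:bc}, both expressions tend to $\alpha+e^{Ag+\beta}$ on $J$. So $F$ is continuous on $\C$.

\begin{proposition}\label{prop:fixed}
For all large $A$, there is $(\varphi,\psi)\in B$ for which $F$ is entire and $F^{-1}(\{1,-1\})\subset J$.
\end{proposition}

\begin{proof}
All constants below are independent of $A$ and of the point of $B$. Put
\begin{align*}
 R_1&=bk\,(\partial\alpha)^*+e^{-Ag-\beta}\alpha^*\,\dbar\chi
 &&\text{on }D\cap U,\\
 R_2&=b\,(\partial k)^*+a\,\bigl(e^{-Ag-\beta}\,\dbar\chi\bigr)^*
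 &&\text{on }E\cap U.
\end{align*}
These functions vanish on $U_0\setminus U_1$. By \eqref{eq:chain}, the equation $\dbar F=0$ in $U\setminus J$ is the system
\[
 \psi=ak\varphi^*+R_1,\qquad
 (1-2\alpha q)\varphi=(1-\alpha^2)(aq\psi^*-R_2).
\]
Outside $U$ it says $\varphi=\psi=0$. Substituting the first equation into the second, we see that it suffices to find a fixed point of the map $(\varphi,\psi)\mapsto(\varphi',\psi')$ given by
\begin{equation}\label{eq:map}
 \varphi'=\frac{(1-\alpha^2)(aqR_1^*-R_2)}{\Delta},\qquad
 \psi'=ak(\varphi')^*+R_1,
\end{equation}
where
\[
 \Delta=\bigl(1-(\alpha+1)q\bigr)\bigl(1-(\alpha-1)q\bigr)
 +(1-aa^*)(1-\alpha^2)q^2.
\]
We set $\varphi'=\psi'=0$ on $U_0\setminus U_1$ and outside $U$.

Consider first $U_1$. By \eqref{eq:bc}, \eqref{eq:lip} and the $C^1$ bound for $\beta_0$, we have $\log|\alpha\pm1|-\re\beta\circ\sigma=O(d)$ on $E\cap U_1$. Since $\re g\circ\sigma\ge cd$, for large $A$ we obtain
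\begin{equation}\label{eq:small}
 |(\alpha\pm1)q|\le e^{-cAd}\qquad\text{on }E\cap U_1.
\end{equation}
Hence $|\Delta|\ge(1-e^{-cAd})^2-Cd^8e^{-2cAd}\ge cd^2$ there. Also $|b|+|\nabla\chi|\le Cd^4$ on $U_1$. It follows that, on $E\cap U_1$,
\[
 \frac{|\varphi'|+|\psi'\circ\sigma|}{d}
 \le Cd\,e^{-cAd}\bigl(A+|\partial\alpha|+|(\partial\beta)\circ\sigma|\bigr).
\]
The functions $\partial\alpha$ and $\partial\beta$ are bounded in $L^4$ on their respective sides of $U_1$. Moreover, $de^{-cAd}\le C/A$, and $Ade^{-cAd}\to0$ in $L^4(U_1)$. So the contribution of $U_1$ to the norm of $(\varphi',\psi')$ tends to $0$ as $A\to\infty$.

On $U\setminus U_0$, Lemma~\ref{lem:geometry} shows that $|q|$ is uniformly small for large $A$. So $|\Delta|\ge1/2$ there. On $U\setminus(U_0\cup U_1)$, the integrands in $\|\varphi'\|^4$ and $\|\psi'\|^4$ are at most
\[
 C\exp\bigl(CL(|z|)-cAe^{cL(|z|)}\bigr).
\]
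Since $L(r)\ge\frac12\log r-C$, the integral of this function over $\C$ also tends to $0$. Thus \eqref{eq:map} maps $B$ into itself for large $A$.

The ball $B$ is compact and metrizable in the weak topology. Along a weakly convergent sequence in $B$, the functions $\alpha$ converge uniformly and the functions $\beta$ converge locally uniformly. Their derivatives converge weakly in $L^4_{\mathrm{loc}}$, and they enter \eqref{eq:map} real-linearly. The images therefore converge weakly on compact subsets of $\C\setminus J$. Being bounded, they converge weakly in $X_E\times X_D$. The Schauder--Tychonoff theorem now gives a fixed point. For it, $F$ is holomorphic off the smooth curve $J$ and continuous across it, so $F$ is entire.

To locate the points where $F=\pm1$, we show that
\begin{equation}\label{eq:strict}
 |(\alpha\pm1)q|<1\qquad\text{on }E.
\end{equation}
This holds on $U_1$ by \eqref{eq:small}, and outside $U_0$ because $q$ is small there. On $E\cap(U_0\setminus U_1)$, the functions $(\alpha\pm1)q$ are bounded and holomorphic. Their modulus is $1$ on $J$ and less than $1$ on the rest of the finite boundary. The maximum principle for bounded functions gives \eqref{eq:strict}.

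On $E$ we have
\[
 F\mp1=(\alpha\mp1)\bigl(1-(\alpha\pm1)q\bigr),
\]
which does not vanish. At $z\in D\cap U_0$, the equation $F(z)=\pm1$ says that $(\alpha\pm1)q=1$ at $\sigma(z)$, which \eqref{eq:strict} excludes. On $D\setminus U_0$ we have $|F|\ge e^{A\re g-1}-1/4>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
The function $F$ just constructed is bounded on $\overline E$. By Lemma~\ref{lem:geometry}, it tends to $\infty$ as $z\to\infty$ in $D\setminus U_0$. Hence it is transcendental, and $\Gamma$ carries $F_1=(F+1)/2$.

If $F$ were real on one of the two ends of $J$, reflection would make it bounded on the whole of $U$ along that end. This is false. So $F_1$ is not real on any end that contains infinitely many of its zeros, and it is not of the form described in (a). Part (a) now gives $\varrho_\Gamma(F_1)\le1$.

For the lower bound, we use that $F$ is bounded on $\partial D$ and unbounded in $D$. The Carleman--Tsuji inequality \cite[Theorem~III.68]{Tsuji} gives, for each $0<\eta<1$,
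\[
 \log\log M(r,F)\ge\pi\int_{r_0}^{\eta r}\frac{dt}{t\,\theta(t)}-O(1).
\]
Since $T(r,F)\ge\frac{1-\eta}{1+\eta}\log M(\eta r,F)$, it follows that $\log T(r,F_1)\ge L(\eta^2r)-O(1)$. Letting $\eta\to1$ and using \eqref{eq:L}, we obtain $\log T(r,F_1)\sim L(r)$.
\end{proof}

\section{Symmetric functions of arbitrary growth}

We use the following result of Tang et al.\ \cite[Section~4]{Tang}. For $n\in\mathbb Z$, let $K_n$ be any sufficiently large integer. Join consecutive terms of the Farey sequence of order $K_n$ in $[n,n+1]$ by semicircles, and let $\Omega$ be the domain above the resulting chain. Let $\Phi$ map the upper half-plane conformally onto $\Omega$, with $\Phi(\infty)=\infty$. Then the composition of the modular covering of $\Chat\setminus\{0,1,\infty\}$ with $\Phi$ extends to a real meromorphic function $F_0$ on $\C$. Its zeros, $1$-points and poles are the preimages under $\Phi$ of the vertices of the chain.

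\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
Take $K_{-n-1}=K_n$ and $\Phi(i)=i$. Then $\Phi$ commutes with reflection in the imaginary axis, on which the modular covering is real. So $F_0$ is even. Write $F_0(z)=G(z^2)$. The function $G$ takes $0,1,\infty$ only on $[0,\infty)$, and hence $\Gamma$ carries $G\circ P$.

Consider the harmonic measure, in $\Omega$, of the part of the chain to the right of $n\ge1$. Comparison with the rectangle $[n,n+4]\times[0,2]$ shows that it is at least $c$ at $n+2+i$. By Harnack's inequality in $\{\im z>1/2\}\subset\Omega$, it is at least $c/n^2$ at $i$. Therefore $0<\Phi^{-1}(n)\le Cn^2$, with $C$ independent of the numbers $K_n$.

Thus $G$ has at least $K_{n-1}$ zeros, $1$-points and poles in $[0,Cn^4]$. So $G\circ P$ has at least as many in $|z|\le C'n^4$, where $C'$ depends only on $P$. Since the $K_n$ may increase as fast as we wish, the first main theorem completes the proof.
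\end{proof}

\begin{proof}[Proof of the corollaries]
For rays from the origin, $\theta\equiv\omega$. Then $\varrho_\Gamma$ is $\omega/\pi$ times the order, and the $\Gamma$-exponent is $\omega/\pi$ times the exponent of convergence. If there were three exceptional values, part (a) would show that a M\"obius transform of $F$ is real on a tail of one of the rays, and hence on the whole ray. This proves Corollary~\ref{cor:rays}.

In Corollary~\ref{cor:classes}, the first case is part (c). In the other two cases \eqref{eq:form} is impossible, so part (a) gives $\varrho_\Gamma(F)\le1$ for every $F$ carried by $\Gamma$. Part (b) shows that this bound is attained, and \eqref{eq:L} converts it into the stated form.
\end{proof}

\end{document}
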